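\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assm}{Assumption}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\dd}{\mathrm{d}}

\title{Localization and Cantor spectrum for smooth, cosine-like quasiperiodic Schr\"odinger operators via congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Forman and VandenBoom: a quasiperiodic Schr\"odinger operator $H=\varepsilon\Delta+V$ with a $C^2$ cosine-like sampling function, a Diophantine frequency and small $\varepsilon$ has Cantor spectrum, and is Anderson localized for almost every phase. At a fixed energy $E$, we reduce $H-E$ to blocks of size at most two by non-unitary congruences $U^*(H-E)U$. These preserve the integrated density of states at $E$, and that number alone determines the resonances. The proof also shows that all labelled gaps are open.
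\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $\T=\R/\Z$. A sampling function $v:\T\to[-1,1]$, a frequency $\alpha$, a phase $\theta\in\T$ and an interaction $\varepsilon>0$ determine a self-adjoint operator on $\ell^2(\Z)$,
\[
(H(\theta)\psi)(k)=\varepsilon\big(\psi(k+1)+\psi(k-1)\big)+v(\theta+k\alpha)\psi(k).
\]
One says that $H(\theta)$ is \emph{Anderson localized} when it has pure point spectrum and its eigenfunctions decay exponentially.

As in \cite{FV}, we call $v\in C^2(\T,[-1,1])$ \emph{cosine-like} if it has two monotonicity intervals and $d_0\le|v'|+|v''|\le D_0$ for some $d_0,D_0>0$. Equivalently, $v$ has exactly two critical points, both nondegenerate. No symmetry is assumed. The frequency is \emph{Diophantine} if there are $C_\alpha,\tau>0$ with
\begin{equation}\label{eq:dc}
\|l\alpha\|_\T\ge C_\alpha|l|^{-\tau},\qquad l\in\Z\setminus\{0\},
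\end{equation}
where $\|\cdot\|_\T$ is the distance to $\Z$. Our purpose is to give a simple proof of the following result of Forman and VandenBoom \cite{FV}.

\begin{thm*}[Main Theorem]
Let $v$ be cosine-like and $\alpha$ Diophantine. There is $\varepsilon_0=\varepsilon_0(v,\alpha)>0$ such that, for $0<\varepsilon<\varepsilon_0$,
\begin{enumerate}
\item the spectrum $\Sigma$ of $H(\theta)$ is a Cantor set, and
\item $H(\theta)$ is Anderson localized for almost every $\theta\in\T$.
\end{enumerate}
\end{thm*}

The proof gives the decay rate $|\psi(k)|\le C_\psi(\varepsilon/\varepsilon_0)^{|k|}$. It also produces, for each $n\ne0$, an open gap on which the integrated density of states is $n\alpha$ modulo $1$. This last statement is a theorem of Ge, Wang and Xu \cite{GWX}.

The model goes back to Sinai \cite{Sin} and, for even $v$, to Fr\"ohlich, Spencer and Wittwer \cite{FSW}. Chulaevsky and Dinaburg carried Sinai's scheme over to long-range operators \cite{CD,Din}. Wang and Zhang proved positivity of the Lyapunov exponent and Cantor spectrum by an induction on the stable and unstable directions of the transfer matrices \cite{WZ1,WZ2}. Their induction underlies \cite{GWX}, as well as the proof of localization for even $v$ by Ge, You and Zhao \cite{GYZ}. Cao, Shi and Zhang extended the localization statement of \cite{FV} to $\Z^d$ \cite{CSZ}. For analytic $v$, Cantor spectrum is now known throughout the regime of positive Lyapunov exponent, by arguments that depend on analyticity; see \cite{HSY} and its references.

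\subsection{What this paper accomplishes}

The closest proofs are those of \cite{FV,CSZ} and of \cite{WZ1,WZ2,GWX}. We simplify them in three ways.
\begin{enumerate}
\item One algebraic identity and one concave function replace the analysis of finite-volume eigenvalues, Green's functions, or matrix products.
\item The resonances are listed before the induction begins, and no estimate compares two energies.
\item Gaps are opened without an estimate of their size.
\end{enumerate}
The only spectral results we import are the textbook facts in Lemma \ref{l:facts}.

\subsubsection{Using congruence in place of conjugation}

The proofs in \cite{FV,CSZ} build a tree of Rellich functions (parametrized eigenvalues) of Dirichlet restrictions. They show that each is again cosine-like, and propagate Green's function estimates along the tree. Iterative diagonalization, as in Bellissard--Lima--Scoppola \cite{BLS} and Eliasson \cite{E97}, likewise has to follow all eigenvalues at once.

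From \cite{BLS,E97} we take the idea of a Newton iteration on covariant matrices, and from \cite{E97} that of retaining resonant blocks. However, we fix $E$ and replace $H-E$ by $U^*(H-E)U$, with $U$ merely invertible. This changes the spectrum away from zero, but it preserves the solutions of $(H-E)\psi=0$ up to the map $U$, and it preserves the density of negative spectrum. In exchange, the linearized equation is solved by the one-line formula \eqref{eq:X}. We are not aware of an earlier use of this scheme for the present problem.

\subsubsection{Locating resonances in advance}

Our resonances are the integers $n$ for which $n\alpha$ is very close to the integrated density of states $N(E)$. The iteration converges when there are finitely many of them. This is modelled on Eliasson's reducibility theorem for cocycles near constants \cite{E92}, in which the rotation number plays the role of $N(E)$. For cosine-like potentials, the fact that $N(E)$ is the distance between the two resonant phases was found in \cite{GWX}, as a consequence of the gap theorem there. For us it follows from Sylvester's law of inertia and is available at every step.

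The exceptional energies then have zero density of states, so almost every phase gives them zero spectral measure. This replaces the elimination of double resonances. Localization was deduced from information at almost every value of $N$, in the setting of Aubry duality, in \cite{JK,AYZ}.

\subsubsection{Opening gaps without measuring them}

In \cite{FV}, a gap is created by interlacing and quantitative eigenvalue separation, and must then be protected at all later scales. We pass to the limit first. A collapsed gap would make a $2\times2$ block vanish, and so would give $H(\theta)$ a double eigenvalue. This use of simplicity of eigenvalues is Puig's \cite{Puig}, and the conclusion that a nonzero degenerate block marks a gap edge parallels Moser--P\"oschel \cite{MP}.

\subsection{Idea of the proof}

Suppose $H-E$ is congruent to $f+R$, where $f$ is multiplication by $f(\theta+k\alpha)$ and $R$ is small. Let $\chi$ be a cutoff to a tiny neighborhood of the zeros of $f$. Since $f$ is invertible elsewhere, a congruence close to the identity replaces $R$ by $\chi R\chi$, up to a quadratic error.

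If $f$ has two simple zeros, then it is negative on an arc between them, and the length of this arc is nearly $N(E)$. So two nearby sites can both lie in the support of $\chi$ only if $N(E)$ is close to some $n\alpha$, with $|n|$ the distance between the sites. Without such a resonance, $\chi R\chi$ is diagonal apart from entries of very long range, which are negligible.

At a resonance we keep the entry that joins the two sites. This gives $2\times2$ blocks in which one diagonal entry decreases through zero while the other increases. The determinant is therefore strictly concave, so it has at most two zeros, and the same step applies with the determinant in place of $f$. We keep these blocks until a different resonance appears. By then the Diophantine condition has forced the two zeros apart, and two shears make the blocks diagonal again.

\subsubsection{A brief roadmap}

Section \ref{sec:nf} defines the block normal forms and computes their density of negative spectrum. Section \ref{sec:step} contains the Newton step, and Section \ref{sec:switch} the passage from one resonance to the next. Section \ref{sec:ind} iterates the two. The Main Theorem is deduced in Section \ref{sec:main}.

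\subsection{Notation and preliminaries}

We write $e_k$ for the standard basis of $\ell^2(\Z)$, $|Z|$ for Lebesgue measure, and $\equiv$ for equality modulo $1$. The letter $C$ denotes absolute constants. Given a target decay rate $\gamma_*>0$, a scale is specified by one small number $\delta$, which determines
\begin{equation}\label{eq:par}
L=|\log\delta|^3,\qquad \rho=\delta^{1/3},\qquad \gamma=\gamma_*+|\log\delta|^{-1}.
\end{equation}
These are a length, a resonance threshold and a decay rate. Hats refer to the next scale, $\widehat\delta=\delta^{3/2}$. As $\delta\to0$, every power of $L$ is negligible compared with every negative power of $\delta$. In particular, for small $\delta$,
\begin{equation}\label{eq:sep}
\|l\alpha\|_\T\ge 2L^{-\tau-1}>4\rho,\qquad 0<|l|\le 6L.
\end{equation}
No smallness condition on $\delta$ will depend on $\gamma_*$.

\subsubsection{Covariant operators and the law of inertia}

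For functions on $\T$ or on an arc we use the submultiplicative norm
\[
\|f\|_{C^2}=\sup|f|+\sup|f'|+\tfrac12\sup|f''|.
\]
For $\gamma>0$, let $\cA_\gamma$ consist of the sums $M=\sum_{m\in\Z}M_mS^m$ with real $M_m\in C^2(\T)$ and
\[
\|M\|_\gamma:=\sum_m e^{\gamma|m|}\|M_m\|_{C^2}<\infty.
\]
Such a sum stands for the family of operators
\[
(M(\theta)\psi)(k)=\sum_m M_m(\theta+k\alpha)\psi(k+m).
\]
Thus $S$ is the shift, functions are the diagonal elements, and $H=v+\varepsilon(S+S^{-1})$. The formulas
\[
(MM')_m=\sum_l M_l\,M'_{m-l}(\cdot+l\alpha),\qquad (M^*)_m=M_{-m}(\cdot+m\alpha)
\]
show that $\cA_\gamma$ is a Banach algebra with $\|M^*\|_\gamma=\|M\|_\gamma$. Its norm dominates the operator norm of each $M(\theta)$. By absolute convergence, the algebra also acts on polynomially bounded sequences. ``Invertible'' will mean invertible in $\cA_\gamma$, and operator inequalities are meant for every $\theta$.

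The density of negative spectrum of a self-adjoint $M\in\cA_\gamma$ is
\[
\cN(M):=\int_\T\big\langle e_0,\mathbf 1_{(-\infty,0)}(M(\theta))e_0\big\rangle\,\dd\theta.
\]
It obeys Sylvester's law. This is a standard consequence of Murray--von Neumann dimension theory, and we include the short proof in Appendix \ref{app}.

\begin{lem}[Law of inertia]\label{l:inertia}
Let $M,M',U\in\cA_\gamma$, with $M,M'$ self-adjoint. If $U^*MU\le M'$, then $\cN(M')\le\cN(M)$. In particular, $\cN$ is nonincreasing, and $\cN(U^*MU)=\cN(M)$ when $U$ is invertible.
\end{lem}

\subsubsection{Classical facts about Schr\"odinger operators}

The integrated density of states is $N(E):=\cN(H-E)$. For each $k$, the probability measure $\dd N$ is the average over $\theta$ of the spectral measure of $H(\theta)$ at $e_k$.

\begin{lem}\label{l:facts}
Let $v$ be continuous, $\alpha$ irrational and $\varepsilon>0$.
\begin{enumerate}
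\item $N$ is continuous, and for every $\theta$ the spectrum of $H(\theta)$ is the support $\Sigma$ of $\dd N$.
\item (Schnol) The spectral measures of $H(\theta)$ are carried by the set of $E$ for which $H(\theta)\psi=E\psi$ has a nonzero polynomially bounded solution.
\item Every eigenvalue of $H(\theta)$ is simple.
\end{enumerate}
\end{lem}

For item 1 see \cite{AS,DS}. Item 3 follows from constancy of the Wronskian. All three can be found in \cite{DF}.

\section{Normal forms}\label{sec:nf}

This section describes the class of operators that the induction preserves. Their algebraic shape is the one used by Rieffel to construct projections in rotation algebras \cite{Rie}.

\begin{defn}\label{d:nf}
Let $0<\nu\le\frac12$, let $n\in\Z$, and let $I\subset\T$ be a closed arc with $0<|I|<1$. We call $A\in\cA_\gamma$ a \emph{$\nu$-normal form with label $n$ and arc $I$} if $\|A\|_\gamma\le\nu^{-1}$ and the following hold.
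\begin{enumerate}
\item (Shape) If $n=0$, then $A=f$ is a function, and we set $\ba(x)=f(x)$ for $x\in I$. If $n\ne0$, then $I$ and $I+n\alpha$ are disjoint and $A=f+bS^n+S^{-n}b$, where $b$ vanishes outside $I$. In this case we set
\[
\ba(x)=\begin{pmatrix}f(x)&b(x)\\ b(x)&f(x+n\alpha)\end{pmatrix},\qquad x\in I.
\]
\item (Signs) If $n=0$, then $f\le-\nu$ outside the interior of $I$. If $n\ne0$, then, going once around $\T$ in the positive direction,
\begin{align*}
f'&\le-\nu\ \text{ on } I, & f&\le-\nu\ \text{ on the closed arc from $I$ to $I+n\alpha$},\\
f'&\ge\nu\ \text{ on } I+n\alpha, & f&\ge\nu\ \text{ on the closed arc from $I+n\alpha$ to $I$}.
\end{align*}
\item (Concavity) The determinant $D:=\det\ba$ satisfies $D''\le-\nu$ on $I$.
\end{enumerate}
The \emph{width} of $A$ is $w:=|\{x\in I:D(x)>0\}|\in[0,1)$.
\end{defn}

These conditions persist when $\nu$ or $\gamma$ is decreased, and they imply
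\begin{equation}\label{eq:D}
\|D\|_{C^2}\le\nu^{-2},\qquad D\le-\nu^2\ \text{ at the endpoints of } I.
\end{equation}
The operator $A(\theta)$ is a direct sum. It has one block $\ba(\theta+k\alpha)$ on the sites $\{k,k+n\}$ for each $k$ with $\theta+k\alpha\in I$. At every remaining site it is a scalar of modulus at least $\nu$.

Let $x_0$ be the point where $D$ attains its maximum on $I$. Concavity gives, for $x,y\in I$ on the same side of $x_0$,
\begin{equation}\label{eq:conc}
|D'(x)|\ge\nu|x-x_0|,\qquad |D(x)-D(y)|\ge\tfrac\nu2|x-y|^2.
\end{equation}
The next lemma says that $\cN$ determines the distance between nearly singular blocks.

\begin{lem}\label{l:count}
Let $A$ be a $\nu$-normal form with label $n$ and width $w$. Let $0<\delta<1$, and let $R=R^*$ satisfy $\|R\|_\gamma\le\nu\delta$. Put $r=\sqrt{\delta/\nu}$ and $Z=\{x\in I:|D(x)|\le\delta\}$. Then:
\begin{enumerate}
\item $\cN(A)\equiv n\alpha\pm w$ for some choice of sign.
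\item $|\cN(A+R)-\cN(A)|\le16r$.
\item For $x,y\in Z$, the point $x-y\in\T$ is within $20r$ of $0$ or of $\pm(\cN(A+R)-n\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
In the integral defining $\cN$, the phases $x\in I$ and $x+n\alpha$ together contribute the trace of a spectral projection of $\ba(x)$. Hence, for real $t$,
\begin{equation}\label{eq:count}
\begin{split}
\cN(A-t)={}&\big|\{x\notin I\cup(I+n\alpha):f(x)<t\}\big|\\
&+\int_I\#\{\text{eigenvalues of $\ba(x)$ less than $t$}\}\,\dd x.
\end{split}
\end{equation}
Take $t=0$. If $n=0$ we get $1-w$. If $n\ne0$, the first term is $n\alpha-|I|$ modulo $1$. The integrand is $1$ where $D<0$, and it is identically $0$ or identically $2$ on the interval where $D>0$. This proves item 1.

Let $z_-\le z_+$ be the two zeros of $D$ if $D(x_0)>0$, and let $z_\pm=x_0$ otherwise. In both cases $z_+-z_-=w$. If $x\in Z$ is on the same side of $x_0$ as $z_\pm$, then $|D(x)-D(z_\pm)|\le\delta$. By \eqref{eq:conc},
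\begin{equation}\label{eq:Z}
\text{every point of $Z$ is within $2r$ of $z_-$ or $z_+$.}
\end{equation}
For $x\in I\setminus Z$, the eigenvalues of $\ba(x)$ have modulus greater than $\nu\delta$, because $\|\ba(x)\|\le\nu^{-1}$. So \eqref{eq:count} and \eqref{eq:Z} give
\[
\cN(A-\nu\delta)-\cN(A+\nu\delta)\le2|Z|\le16r.
\]
By Lemma \ref{l:inertia}, both $\cN(A)$ and $\cN(A+R)$ lie between the two numbers on the left. This proves item 2. Item 3 follows from \eqref{eq:Z} and items 1 and 2.
\end{proof}

\section{Fixed resonance}\label{sec:step}

Here we shrink the error while keeping the label. This is possible as long as no other integer is resonant. Let $\delta,L,\rho,\gamma$ be as in \eqref{eq:par}.

\begin{assm}\label{as:step}
The elements $A,R\in\cA_\gamma$ satisfy:
\begin{enumerate}
\item (Normal form) $A$ is a $\nu$-normal form with label $n$, where $\nu\ge\delta^{1/10}$ and $|n|\le3L$.
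\item (Small error) $R=R^*$ and $\|R\|_\gamma\le\delta^{30}$.
\item (No other resonance) $\|\cN(A+R)-(n+l)\alpha\|_\T>\rho$ for $0<|l|\le L+|n|$.
\end{enumerate}
\end{assm}

\begin{prop}\label{p:step}
Let $\delta$ be small enough, depending only on $\alpha$. Under Assumption \ref{as:step}, there is $X$ with $\|X\|_\gamma\le\delta$ such that
\[
(1-X)^*(A+R)(1-X)=\widehat A+\widehat R,\qquad \|\widehat A-A\|_\gamma\le\delta,\qquad \|\widehat R\|_{\widehat\gamma}\le\widehat\delta^{\,31},
\]
and $\widehat A$ is a $(\nu-\delta)$-normal form with the same label and arc as $A$.
\end{prop}

\begin{proof}
\emph{Step 1: inverting $A$ away from its singular blocks.} Fix a smooth $\chi_0:\R\to[0,1]$ that equals $1$ near $0$ and vanishes outside $[-1,1]$. Let $\Phi(t)=(1-\chi_0(t))/t$. Define
\[
\chi(x)=\chi(x+n\alpha)=\chi_0(D(x)/\delta),\qquad x\in I,
\]
and $\chi=0$ elsewhere. Then $\chi$ acts as a scalar on each block. Let $K$ have the same block structure as $A$, with blocks
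\[
(1-\chi)\,\ba^{-1}=\delta^{-1}\Phi(D/\delta)\operatorname{adj}\ba
\]
and with the value $1/f$ at the remaining sites. Here $\operatorname{adj}$ is the adjugate matrix, and the right side defines the left side where $D=0$. Then $K=K^*$ and $AK=KA=1-\chi$.

The function $\chi$ and the coefficients of $K$ are $C^2$ on all of $\T$. Indeed, $\chi$ vanishes near the endpoints of $I$ by \eqref{eq:D}, and $b,b',b''$ vanish at those endpoints. By \eqref{eq:D} and the chain rule, $\chi_0(D/\delta)$ and $\Phi(D/\delta)$ have $C^2$ norm at most $C\nu^{-4}\delta^{-2}$. The off-diagonal entry of $\operatorname{adj}\ba$ is $-b$, so its weight $e^{\gamma|n|}$ is already accounted for in $\|A\|_\gamma$. Also $\|1/f\|_{C^2}\le C\nu^{-5}$ on the remaining arcs. Therefore
\begin{equation}\label{eq:K}
\|\chi\|_\gamma\le C\nu^{-4}\delta^{-2},\qquad \|K\|_\gamma\le C\nu^{-5}\delta^{-3}.
\end{equation}

\emph{Step 2: the congruence.} Set
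\begin{equation}\label{eq:X}
X:=\tfrac12KR(1+\chi).
\end{equation}
Then
\[
AX+X^*A=\tfrac12(1-\chi)R(1+\chi)+\tfrac12(1+\chi)R(1-\chi)=R-\chi R\chi,
\]
and consequently
\[
(1-X)^*(A+R)(1-X)=A+\chi R\chi+Q,
\]
where $Q=X^*(A+R)X-RX-X^*R$. From \eqref{eq:K} and $\nu\ge\delta^{1/10}$ we get, for small $\delta$,
\begin{gather*}
\|X\|_\gamma\le C\nu^{-9}\delta^{25}\le\delta^{24},\qquad
\|\chi R\chi\|_\gamma\le C\nu^{-8}\delta^{26}\le\delta^{25},\\
\|Q\|_\gamma\le2\nu^{-1}\delta^{48}+2\delta^{54}\le\delta^{47}.
\end{gather*}
Write $\chi R\chi=B+F$, where $B$ collects the powers $S^m$ with $|m|\le L$. Put $\widehat A=A+B$ and $\widehat R=Q+F$. Since $(\gamma-\widehat\gamma)L=\frac13|\log\delta|^2$,
\[
\|\widehat R\|_{\widehat\gamma}\le\delta^{47}+e^{-|\log\delta|^2/3}\le2\delta^{47}\le\widehat\delta^{\,31}.
\]

\emph{Step 3: $\widehat A$ is a normal form.} We have $B_m(x)=\chi(x)R_m(x)\chi(x+m\alpha)$ for $|m|\le L$. Suppose this is nonzero. Then
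\[
x=y+in\alpha,\qquad x+m\alpha=y'+i'n\alpha
\]
for some $i,i'\in\{0,1\}$ and some $y,y'$ in the set $Z$ of Lemma \ref{l:count}. Thus $y'-y\equiv l\alpha$, where $l=m+(i-i')n$ satisfies $|l|\le L+|n|\le4L$. Since $20\sqrt{\delta/\nu}\le\rho$, that lemma puts $l\alpha$ within $\rho$ of $0$ or of $\pm(\cN(A+R)-n\alpha)$. If $l\ne0$, the first alternative contradicts \eqref{eq:sep} and the second contradicts item 3 of Assumption \ref{as:step}.

Hence $l=0$, that is, $m=(i'-i)n$. So only $m=0,\pm n$ occur, and if $n\ne0$ then $B_n$ vanishes outside $I$. As $B=B^*$, the sum $\widehat A$ has the shape required in Definition \ref{d:nf}. Adding $B$ changes $f$ and $f'$ by at most $\delta^{25}$, and $D''$ by at most $C\nu^{-1}\delta^{25}\le\delta$. Finally, $\|\widehat A\|_\gamma\le\nu^{-1}+\delta\le(\nu-\delta)^{-1}$.
\end{proof}

\section{Change of resonance}\label{sec:switch}

When a new integer becomes resonant, the label has to change. This can be done exactly, at a cost polynomial in $\nu$.

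\begin{prop}\label{p:switch}
There is an absolute constant $p\ge1$ with the following property. Let $A\in\cA_\gamma$ be a $\nu$-normal form with label $n$, let $m\in\Z$, and suppose that
\[
\|\cN(A)-n\alpha\|_\T\ge\nu,\qquad \|\cN(A)-m\alpha\|_\T\le\nu^p.
\]
Then there is an invertible $U$ with $\|U\|_\gamma\le\nu^{-p}$ such that $U^*AU$ is a $\nu^p$-normal form with label $m$.
\end{prop}

We first dissolve the old blocks and then form the new ones.

\subsection{Decoupling the old blocks}

\begin{lem}\label{l:decouple}
There is an absolute constant $q\ge7$ with the following property. Let $A\in\cA_\gamma$ be a $\nu$-normal form of width $w\ge\nu$, and let $\mu=\nu^q$. Then there is an invertible $U$ with $\|U\|_\gamma\le\mu^{-1}$ such that $g=U^*AU$ is a function, and
\begin{equation}\label{eq:g}
g\text{ has exactly two zeros},\qquad |g|+|g'|\ge\mu,\qquad \|g\|_{C^2}\le\mu^{-1}.
\end{equation}
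\end{lem}

\begin{proof}
Each $O(1)$ below is a positive absolute constant. Since $\nu\le\frac12$, powers of $\nu$ absorb numerical factors.

One of the two zeros of $D$ is at distance at least $\nu/2$ from $x_0$, so $D(x_0)\ge\nu^3/8$ by \eqref{eq:conc}. Let $J$ be the closed arc of radius $\nu^5/16$ about $x_0$. By \eqref{eq:D}, $J$ lies in the interior of $I$, and $D\ge\nu^3/16$ on $J$. Using \eqref{eq:conc} outside $J$, we obtain
\begin{equation}\label{eq:trans}
|D|+|D'|\ge\nu^6/16\quad\text{on } I.
\end{equation}
If the label $n$ is $0$, we can therefore take $U=1$.

Let $n\ne0$, and write $f_1=f$ and $f_2=f(\cdot+n\alpha)$ on $I$. On $J$ we have $f_1f_2\ge D$, so $f_1$ and $f_2$ have the same sign there and modulus at least $\nu^4/16$. One of them is decreasing on $I$ and the other is increasing. Hence the two components of $I\setminus J$ can be named $I_1,I_2$ so that
\[
|f_i|\ge\nu^4/16\quad\text{on } I_i\cup J,\qquad i=1,2.
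\]
We eliminate $b$ using $f_1$ as the pivot on $I_1$, and $f_2$ on $I_2$. Choose a smooth $\phi:I\to[0,1]$ that equals $1$ near $\overline{I_1}$ and $0$ near $\overline{I_2}$, with $\|\phi\|_{C^2}\le\nu^{-O(1)}$. Let $t_1=-\phi b/f_1$, understood as $0$ on $I_2$. Then
\[
\begin{pmatrix}1&0\\ t_1&1\end{pmatrix}\ba\begin{pmatrix}1&t_1\\0&1\end{pmatrix}
=\begin{pmatrix}f_1&(1-\phi)b\\ (1-\phi)b&\tilde f_2\end{pmatrix},
\qquad \tilde f_2=f_2+2t_1b+t_1^2f_1.
\]
On $I_2$ we have $\tilde f_2=f_2$. On $J$, taking determinants gives $f_1\tilde f_2\ge D$. So $|\tilde f_2|\ge\nu^4/16$ on $I_2\cup J$, and we may define $t_2=-(1-\phi)b/\tilde f_2$, understood as $0$ on $I_1$. A second congruence, by $\left(\begin{smallmatrix}1&0\\ t_2&1\end{smallmatrix}\right)$, makes the matrix diagonal on all of $I$.

Each $t_i$ is $b$ times a function of $C^2$ norm at most $\nu^{-O(1)}$ on $I$. It therefore extends by zero to a $C^2$ function on $\T$, and $e^{\gamma|n|}\|t_i\|_{C^2}\le\nu^{-O(1)}$. The two shears are implemented by
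\[
U=(1+t_1S^n)(1+S^{-n}t_2),\qquad U^{-1}=(1-S^{-n}t_2)(1-t_1S^n).
\]
Thus $g=U^*AU$ is a function, and both $\|U\|_\gamma$ and $\|g\|_{C^2}$ are at most $\nu^{-O(1)}$. Outside $I\cup(I+n\alpha)$ we have $|g|=|f|\ge\nu$. Shears preserve determinants, so
\[
g(x)\,g(x+n\alpha)=D(x),\qquad x\in I.
\]
Since $D$ has exactly two zeros and both are simple, $g$ has exactly two zeros. Moreover,
\[
(|D|+|D'|)(x)\le(|g|+|g'|)(x)\cdot(|g|+|g'|)(x+n\alpha).
\]
By \eqref{eq:trans} and the upper bound on $\|g\|_{C^2}$, each factor on the right is at least $\nu^{O(1)}$.
\end{proof}

\subsection{Forming the new blocks}

\begin{lem}\label{l:pair}
Let $g$ satisfy \eqref{eq:g} with $\mu\le1/100$, and suppose $\|\cN(g)-m\alpha\|_\T\le\mu^7$. Then $g$ is a $\mu^7$-normal form with label $m$ and with $b=0$.
\end{lem}

\begin{proof}
Both zeros are simple. So $g$ is negative exactly on an arc $(c_-,c_+)$, whose length is $\cN(g)$, and $\pm g'(c_\pm)\ge\mu$. Within distance $2\mu^5$ of $c_\pm$, the bound on $\|g\|_{C^2}$ gives
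\[
\pm g'\ge\mu/2,\qquad |g|\le2\mu^4.
\]
Let $I$ be the closed arc of radius $\mu^5$ about $c_-$. The center of $I+m\alpha$ is within $\mu^7$ of $c_+$. Hence $g'\le-\mu/2$ on $I$ and $g'\ge\mu/2$ on $I+m\alpha$. In particular these arcs are disjoint, and $m\ne0$. On $I$,
\[
\big(g\cdot g(\cdot+m\alpha)\big)''\le-2(\mu/2)^2+2\cdot2\mu^{-1}\cdot2\mu^4\le-\mu^2/4.
\]
On each of the two complementary closed arcs, $g$ has the required sign. The minimum of $|g|$ on such an arc is attained either at an endpoint, where $|g|\ge\mu^6/4$, or at a critical point, where $|g|\ge\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:switch}]
Take $p=7q$. Item 1 of Lemma \ref{l:count} gives $w\ge\nu$, so Lemma \ref{l:decouple} applies. The resulting function has $\cN(g)=\cN(A)$ by Lemma \ref{l:inertia}, so Lemma \ref{l:pair} applies to it.
\end{proof}

\section{Multiscale induction}\label{sec:ind}

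Call a real number $\beta$ \emph{tame} if $\|\beta-m\alpha\|_\T\ge|m|^{-\tau-1}$ for all but finitely many $m\in\Z$. Almost every $\beta$ is tame, by the Borel--Cantelli lemma. Every $\beta\equiv n\alpha$ is tame, by \eqref{eq:dc}. If $\beta$ is tame, so is $1-\beta$. This section proves the following.

\begin{thm}\label{t:nf}
Let $v$ be cosine-like and $\alpha$ Diophantine. There is $\varepsilon_0=\varepsilon_0(v,\alpha)\in(0,\frac12)$ such that the following holds for $0<\varepsilon<\varepsilon_0$ and $\gamma_*=\log(\varepsilon_0/\varepsilon)$. If $E\in[-2,2]$ and $N(E)$ is tame, then
\[
U^*(H-E)U=\sigma A
\]
for some sign $\sigma=\pm1$, some invertible $U\in\cA_{\gamma_*}$ and some normal form $A\in\cA_{\gamma_*}$. If $N(E)\equiv n\alpha$, then $A$ has label $\sigma n$ and width $0$.
\end{thm}

\subsection{Preparing the induction}

\subsubsection{The initial scale}

The hypothesis on $v$ is used only in the next lemma.

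\begin{lem}\label{l:init}
There is $\nu_0=\nu_0(v)\in(0,\frac12]$ such that each $E\in[-2,2]$ admits a sign $\sigma$ and a positive function $u$, with $\|u\|_{C^2}\le\nu_0^{-1}$, for which $\sigma u^2(v-E)$ is a $\nu_0$-normal form with label $0$.
\end{lem}

\begin{proof}
Let $E_0=\frac12(\min v+\max v)$. We treat $E\ge E_0$, with $\sigma=1$. The other case follows on replacing $(v,E)$ by $(-v,-E)$.

Let $I=\{v\ge\frac12(E_0+\min v)\}$. The only critical point of $v$ on this arc is the nondegenerate maximum. Hence $\lambda(v')^2-v''>0$ on $I$ for some large $\lambda=\lambda(v)$. The function $\Psi(t)=\big((1-e^{-\lambda t})/t\big)^{1/2}$ is smooth and positive on $\R$. With $u=\Psi(v-E)$ we get
\[
f:=u^2(v-E)=1-e^{-\lambda(v-E)},\qquad f''=-\lambda e^{-\lambda(v-E)}\big(\lambda(v')^2-v''\big).
\]
So $f''<0$ on $I$, and $f<0$ outside the interior of $I$. By compactness, all the bounds are uniform in $E\in[E_0,2]$.
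\end{proof}

\subsubsection{Inductive definitions}

Let $\delta_0$ be small, depending only on $v$ and $\alpha$, and set
\[
\varepsilon_0:=\tfrac16\nu_0^2\delta_0^{31},\qquad \gamma_*:=\log(\varepsilon_0/\varepsilon),\qquad \delta_{j+1}:=\delta_j^{3/2}.
\]
Let $L_j,\rho_j,\gamma_j$ correspond to $\delta_j$ as in \eqref{eq:par}. Note that $L_{j+1}\ge3L_j$ and $\sum_{i\ge j}\delta_i\le2\delta_j$. Fix $E\in[-2,2]$, take $\sigma,u$ from Lemma \ref{l:init}, and put
\[
M:=\sigma(H-E),\qquad \beta:=\cN(M).
\]
Since $N$ is continuous, $\beta\equiv\sigma N(E)$.

Call $m\in\Z$ \emph{resonant at scale $j$} if $|m|\le3L_j$ and $\|\beta-m\alpha\|_\T\le\rho_j$. By \eqref{eq:sep} there is at most one such integer. Starting from $n_{-1}=0$, let $n_j$ be this integer if it exists, and let $n_j=n_{j-1}$ otherwise. Call $j$ a \emph{switch} if $n_j\ne n_{j-1}$. With $p$ from Proposition \ref{p:switch} and $P=p(\tau+1)$, define
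\[
\nu_j':=\begin{cases}L_j^{-P}&\text{if $j$ is a switch},\\ \nu_j&\text{otherwise},\end{cases}
\qquad\qquad \nu_{j+1}:=\nu_j'-\delta_j.
\]
These sequences depend on the energy only through $\beta$.

\begin{lem}\label{l:arith}
If $\delta_0$ is small enough, independently of $\beta$, then the following hold.
\begin{enumerate}
\item $|n_j|\le3L_j$, and $\|\beta-(n_j+l)\alpha\|_\T>\rho_j$ for $0<|l|\le L_j+|n_j|$.
\item $\nu_j'\ge\delta_j^{1/10}$. If $j$ is a switch, then $\nu_j\ge L_j^{-1}$.
\item If $\beta$ is tame, then there are finitely many switches and $\inf_j\nu_j>0$. If $\beta\equiv n\alpha$, then $n_j=n$ for all large $j$.
\end{enumerate}
\end{lem}

\begin{proof}
1. By construction $|n_j|\le3L_j$, and hence $|n_{j-1}|\le L_j$. If $n_j$ is resonant at scale $j$, the inequality follows from \eqref{eq:sep}. If not, then no integer is resonant at that scale. In that case $n_j=n_{j-1}$, so $|n_j+l|\le3L_j$, and the inequality again follows.

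2. If no switch precedes $j$, then $\nu_j\ge\nu_0-2\delta_0\ge L_0^{-1}\ge L_j^{-1}$. Otherwise let $i<j$ be the last switch before $j$. Then
\[
\nu_j\ge L_i^{-P}-2\delta_i\ge\tfrac12L_i^{-P}.
\]
So in all cases $\nu_j'\ge\frac12L_j^{-P}\ge\delta_j^{1/10}$. If $i<j$ are consecutive switches, then $n_j\ne n_i$ and $\|(n_j-n_i)\alpha\|_\T\le2\rho_i$. By \eqref{eq:dc},
\begin{equation}\label{eq:far}
4L_j\ge|n_j-n_i|\ge\big(C_\alpha/(2\rho_i)\big)^{1/\tau}\ge8L_i^{P}.
\end{equation}
Hence $\nu_j\ge L_j^{-1}$ in this case too.

3. Suppose there are infinitely many switches. By \eqref{eq:far} the labels are unbounded, so infinitely many integers $m$ are resonant at some scale $j$. Each of them satisfies
\[
\|\beta-m\alpha\|_\T\le\rho_j=\exp\big(-\tfrac13L_j^{1/3}\big)\le\exp\big(-\tfrac13|m/3|^{1/3}\big),
\]
so $\beta$ is not tame. When there are finitely many switches, the bounds in the proof of item 2 give $\inf_j\nu_j>0$. Finally, if $\beta\equiv n\alpha$, then $n$ is resonant at every large scale.
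\end{proof}

\subsection{The inductive proposition}

\begin{prop}\label{p:ind}
For each $j\ge0$ there is an invertible $U_j\in\cA_{\gamma_j}$ such that
\[
U_j^*MU_j=A_j+R_j,\qquad \|R_j\|_{\gamma_j}\le\delta_j^{31},
\]
where $A_j\in\cA_{\gamma_j}$ is a $\nu_j$-normal form with label $n_{j-1}$. If $j$ is not a switch, then $A_{j+1}$ has the same arc as $A_j$, and
\begin{equation}\label{eq:cauchy}
\|A_{j+1}-A_j\|_{\gamma_*}\le\delta_j,\qquad \|U_j^{-1}U_{j+1}-1\|_{\gamma_*}\le\delta_j.
\end{equation}
\end{prop}

\begin{proof}
Take $U_0=u$, $A_0=\sigma u^2(v-E)$ and $R_0=\sigma\varepsilon u(S+S^{-1})u$. Then
\[
\|R_0\|_{\gamma_0}\le2e^{\gamma_*+1}\varepsilon\nu_0^{-2}=2e\,\varepsilon_0\nu_0^{-2}\le\delta_0^{31}.
\]
Now suppose that $U_j,A_j,R_j$ have been constructed. By Lemma \ref{l:inertia}, $\cN(A_j+R_j)=\beta$.

If $j$ is not a switch, Lemma \ref{l:arith} shows that $A_j,R_j$ satisfy Assumption \ref{as:step} with $\delta=\delta_j$, $\nu=\nu_j'$ and $n=n_j$. Proposition \ref{p:step} gives $A_{j+1}$, $R_{j+1}$ and $U_{j+1}=U_j(1-X)$, together with \eqref{eq:cauchy}.

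If $j$ is a switch, put $\nu=L_j^{-\tau-1}$. By Lemma \ref{l:arith}, $A_j$ is a $\nu$-normal form. Lemma \ref{l:count} gives $|\cN(A_j)-\beta|\le16\sqrt{\delta_j/\nu}\le\rho_j$. Since $n_j$ is resonant, and by \eqref{eq:sep} applied to $n_j-n_{j-1}$,
\[
\|\cN(A_j)-n_j\alpha\|_\T\le2\rho_j\le\nu^p,\qquad
\|\cN(A_j)-n_{j-1}\alpha\|_\T\ge2\nu-2\rho_j\ge\nu.
\]
Proposition \ref{p:switch} provides an invertible $U$ such that $U^*A_jU$ is a normal form with label $n_j$ and constant $\nu^p=\nu_j'$. Moreover,
\[
\|U^*R_jU\|_{\gamma_j}\le L_j^{2P}\delta_j^{31}\le\delta_j^{30},\qquad \cN(U^*A_jU+U^*R_jU)=\beta.
\]
So this pair satisfies Assumption \ref{as:step}, again by Lemma \ref{l:arith}. We apply Proposition \ref{p:step} and take $U_{j+1}=U_jU(1-X)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:nf}}

\begin{proof}
The finitely many smallness conditions imposed on $\delta_0$ involve only $\nu_0$, $C_\alpha$ and $\tau$. Thus $\varepsilon_0$ depends only on $v$ and $\alpha$.

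If $N(E)$ is tame, so is $\beta$, and \eqref{eq:cauchy} holds for all large $j$. Hence $U_j$, $U_j^{-1}$ and $A_j$ converge in $\cA_{\gamma_*}$, while $R_j\to0$. The limits satisfy $U^*MU=A$. The label and the arc are eventually constant, $\inf_j\nu_j>0$, and the conditions of Definition \ref{d:nf} are closed. So $A$ is a normal form.

If $N(E)\equiv n\alpha$, then $\cN(A)=\beta\equiv\sigma n\alpha$, and the label of $A$ is $\sigma n$ by Lemma \ref{l:arith}. Item 1 of Lemma \ref{l:count} gives $w\equiv0$, and so $w=0$.
\end{proof}

\section{Localization and Cantor spectrum}\label{sec:main}

Both parts of the Main Theorem can now be read from the normal form. Fix $0<\varepsilon<\varepsilon_0$, and note that $\Sigma\subset[-2,2]$.

\subsection{Cantor spectrum}

\begin{lem}\label{l:gap}
If $N(E)\equiv n\alpha$ with $n\ne0$, then $N$ is constant on a nondegenerate interval having $E$ as an endpoint.
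\end{lem}

\begin{proof}
Since $0<N(E)<1$, we have $E\in[-2,2]$. Theorem \ref{t:nf} gives $U^*(H-E)U=\sigma A$, where $A$ has label $\sigma n\ne0$ and width $0$. Thus $D\le0$ on $I$, and the eigenvalues of $\sigma\ba(x)$ are continuous functions $\lambda_-(x)\le0\le\lambda_+(x)$. By strict concavity, $D$ can vanish only at $x_0$.

Suppose that each of $\lambda_-$ and $\lambda_+$ has a zero. Then both vanish at $x_0$, so $\ba(x_0)=0$. It follows that $U(x_0)e_0$ and $U(x_0)e_{\sigma n}$ are linearly independent eigenvectors of $H(x_0)$ with eigenvalue $E$. This contradicts Lemma \ref{l:facts}.

So one of them has no zero, say $\lambda_+$. Then there is $c>0$ such that no $\sigma A(\theta)$ has spectrum in $(0,c)$. Hence $\cN(\sigma A-t)$ is constant for $0<t<c$. Choose $\kappa\ge1$ with $\kappa^{-1}\le U^*U\le\kappa$. For $t>0$,
\[
\sigma A-\kappa t\le U^*(H-E-t)U\le\sigma A-\kappa^{-1}t.
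\]
By Lemma \ref{l:inertia}, $N(E+t)$ is constant for $0<t<c/\kappa$. By continuity, this constant is $N(E)$. If instead $\lambda_-$ has no zero, the same argument applies to the left of $E$.
\end{proof}

Since $N$ takes every value in $(0,1)$, the lemma yields an open gap for every label $n\ne0$.

\begin{proof}[Proof of Cantor spectrum]
The nonempty compact set $\Sigma$ is the support of the atomless measure $\dd N$, so it has no isolated points. Suppose it contained an open interval. Then $N$ would be continuous and strictly increasing on that interval, so $N(E)\equiv n\alpha$ would hold at one of its points for some $n\ne0$. This contradicts Lemma \ref{l:gap}.
\end{proof}

\subsection{Localization}

\begin{lem}\label{l:decay}
Let $E\in\Sigma$ with $N(E)$ tame, and let $\theta\in\T$. Every polynomially bounded solution of $H(\theta)\psi=E\psi$ satisfies $|\psi(k)|\le C_\psi e^{-\gamma_*|k|}$ for some constant $C_\psi$.
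\end{lem}

\begin{proof}
Take $U$ and $A$ from Theorem \ref{t:nf}. The sequence $\varphi=U^{-1}(\theta)\psi$ is polynomially bounded and solves $A(\theta)\varphi=0$. The determinant $D$ has at most two zeros, and the points $\theta+k\alpha$ are distinct. So at most two blocks of $A(\theta)$ are singular, and $\varphi$ has finite support. Since $U\in\cA_{\gamma_*}$, the sequence $\psi=U(\theta)\varphi$ has the stated decay.
\end{proof}

\begin{proof}[Proof of Anderson localization]
Let $\mathcal B$ be the Borel set of energies at which $N(E)$ is not tame. Since $N$ is continuous, it pushes $\dd N$ forward to Lebesgue measure on $[0,1]$. Hence, for each $k$,
\[
\int_\T\big\langle e_k,\mathbf 1_{\mathcal B}(H(\theta))e_k\big\rangle\,\dd\theta=\dd N(\mathcal B)=0.
\]
So $\mathbf 1_{\mathcal B}(H(\theta))=0$ for almost every $\theta$. Fix such a $\theta$. By Schnol's theorem, the spectral measures of $H(\theta)$ are carried by the energies in $\Sigma\setminus\mathcal B$ that admit a nonzero polynomially bounded solution. By Lemma \ref{l:decay} all of these are eigenvalues, so the spectrum is pure point. No eigenvalue lies in $\mathcal B$, so the same lemma shows that every eigenfunction decays exponentially.
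\end{proof}

\appendix

\section{Proof of the law of inertia}\label{app}

\begin{proof}[Proof of Lemma \ref{l:inertia}]
For each $\theta$, let $\Pi$ and $\Pi'$ be the spectral projections of $M(\theta)$ and $M'(\theta)$ onto $(-\infty,0)$. Set $T=\Pi U\Pi'$. This operator is injective on the range of $\Pi'$. Indeed, if $\xi=\Pi'\xi\ne0$ and $\Pi U\xi=0$, we would have
\[
0\le\langle U\xi,MU\xi\rangle\le\langle\xi,M'\xi\rangle<0.
\]
So the partial isometry $W$ in the polar decomposition of $T$ satisfies $W^*W=\Pi'$ and $WW^*\le\Pi$.

The operator $W$ is the strong limit of $T(T^*T+\eta)^{-1/2}$ as $\eta\downarrow0$. It is therefore measurable in $\theta$, and it inherits from $M,M',U$ the covariance $W(\theta+\alpha)=SW(\theta)S^{-1}$. In particular,
\[
\langle e_k,W(\theta)e_0\rangle=\langle e_0,W(\theta+k\alpha)e_{-k}\rangle.
\]
Taking squared moduli, integrating in $\theta$ and summing over $k$, we find
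\[
\cN(M')=\int_\T\|W(\theta)e_0\|^2\,\dd\theta=\int_\T\|W(\theta)^*e_0\|^2\,\dd\theta\le\cN(M).
\]
Monotonicity is the case $U=1$. Invariance under congruence follows by applying the inequality to $U$ and to $U^{-1}$.
\end{proof}

\end{document}
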